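\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{defi}[theo]{\sc Definition}

\begin{document}

\title{Decaying Burgers Turbulence:\\ General Fluxes, Fixed Times and Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We study the equation
$$
u_t+\operatorname{div} f(u)=\nu\Delta u,\qquad t\ge0,\ x\in\T^d,\ 0<\nu\ll1 .
$$
For $d=1$ and strongly convex $f$, Boritchev proved sharp time-averaged estimates for the Sobolev norms, the structure functions and the energy spectrum of $u$. We improve this theorem in three ways.

First, we prove it in every dimension, without convexity, under a condition on $f$ which is necessary and sufficient. The missing $W^{m,1}$ norms are included. Second, for $d=1$ and convex $f$ we remove the time average. For strongly convex $f$ the estimates hold, with their sharp dependence on $t$, at each time from any fixed moment after shock formation up to $c/\nu$. Third, in the latter case and at all but countably many times after shock formation, we replace the two-sided bounds by asymptotic equalities. These cover the transition between the dissipation and inertial ranges, and give the $k^{-2}$ law on blocks containing a bounded number of Fourier modes. No genericity of the initial condition is assumed.

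\tableofcontents

\section{Introduction}

\subsection{Setting}

Consider the viscous scalar conservation law
\begin{equation}\label{eq}
u_t+\operatorname{div} f(u)=\nu\Delta u,\qquad u(0)=u_0,\qquad x\in\T^d=\R^d/\Z^d,
\end{equation}
where $f\in C^\infty(\R;\R^d)$ and $u_0\not\equiv0$ is smooth with zero mean. The Burgers equation is the case $d=1$, $f(u)=u^2/2$.

After a time of order one, a Burgers solution consists of gentle ramps separated by cliffs of height $\sim1$ and width $\sim\nu$. A segment of length $\ell\gg\nu$ meets a cliff with probability $\sim\ell$. One therefore expects the $p$-th moment of the increments of $u$ to be of order $\ell^{\min(p,1)}$, and the energy spectrum to be of order $k^{-2}$ \cite{AFLV}. Boritchev \cite{Bor14} proved these laws on average over a time interval, for $d=1$ and
\begin{equation}\label{conv}
f''\ge\sigma>0 .
\end{equation}

\subsection{Conservation laws and turbulence}

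That theorem leaves three questions open.

\emph{For which equations do the laws hold?} The proof in \cite{Bor14} rests on Oleinik's one-sided bound for $u_x$, which is unavailable for a general flux. We use instead a bound on the total variation and an exact balance of energy between scales. The right assumption turns out to be
\begin{equation}\label{N}
\begin{gathered}
\text{for each } n\in\Z^d\setminus\{0\},\text{ the function } n\cdot f\\
\text{is not affine on any neighbourhood of }0 .
\end{gathered}
\end{equation}
Examples are $f(u)=u^3$ and $f(u)=(u^2,u^3,\dots,u^{d+1})$.

\emph{Do they hold at a given time?} The energy balance only produces cliffs at some unspecified times. For convex $f$ we show that $-\nu u_x(t,x)$ is, up to a small error, bounded below by the gap in Jensen's inequality for the values of $u$ along a random characteristic ending at $(t,x)$. If there is no cliff at time $t$, these characteristics are almost straight. This is impossible once the straight characteristics have crossed.

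\emph{What are the constants?} The same identity gives the equation of a travelling wave inside each cliff. We then show that the rest of the solution does not contribute to leading order, even if there are infinitely many shocks.

\subsection{Plan of the paper}

Section~\ref{nota} fixes the notation, Section~\ref{art} discusses earlier work and Section~\ref{main} states the results. Sections~\ref{sob} and~\ref{small} treat general fluxes in any dimension. The time average is removed in Section~\ref{fixed}, and the exact asymptotics are proved in Section~\ref{inv}.

\section{Notation and setup}\label{nota}

\subsection{Sobolev spaces and constants}

We write $|v|_p$ for the $L_p(\T^d)$ norm, $|v|_{m,p}=|\nabla^mv|_p$ and $\gamma(m,p)=\max(0,m-1/p)$. Fourier coefficients and transforms use the kernel $e^{-2\pi i n\cdot x}$. We put
$$
D=\max\big(|u_0|_1^{-1},|u_0|_\infty,|u_0|_{1,\infty}\big),\qquad \Lambda=1+\max_{[-D,D]}|f''|,
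$$
$$
L=\partial_t+f'(u)\cdot\nabla-\nu\Delta .
$$
Since $Lu=0$, we have $|u|\le D$. The entropy solution of (\ref{eq}) with $\nu=0$ is denoted by $u^0$.

The relation $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. Unless we say otherwise, constants depend only on $d,f,D$ and on the indices $m,p,\alpha$ of the estimate. They never depend on $\nu$.

\subsection{Small-scale quantities}

The brackets $\{\cdot\}$ denote either the mean over a time interval or the evaluation at one time. The mean over unit vectors $e\in\R^d$ is written $\langle\cdot\rangle_e$. For a function $v(t,x)$ we set
$$
s_p(\ell)=\Big\langle\int_{\T^d}|v(t,x+\ell e)-v(t,x)|^p\,dx\Big\rangle_e,\qquad S_p(\ell)=\{s_p(\ell)\},
$$
$$
E(k)=\frac1k\Big\{\sum_{k/M\le|n|\le Mk}|\hat v(t,n)|^2\Big\}.
$$
For $d=1$ these are the quantities of \cite{Bor14}, up to a factor $\sim1$ in $E$. For $d>1$ some averaging in $e$ is needed, because $u_0$ may be independent of a coordinate.

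\begin{defi}
The function $v$ obeys the Burgulence laws with dissipation scale $\eta$ if, for some constants $C_1,C_2,M$ with $2C_1\eta\le C_2$,
\begin{align}
\{|v|_{m,p}^\alpha\}^{1/\alpha}&\sim\eta^{-\gamma(m,p)},\qquad m\ge0,\ 1\le p\le\infty,\ \alpha>0;\label{B1}\\
S_p(\ell)&\sim\begin{cases}\ell^p,&0<p\le1,\\ \ell^p(\ell+\eta)^{1-p},&p\ge1,\end{cases}\qquad 0<\ell\le C_2;\label{B2}\\
E(k)&\sim k^{-2},\qquad C_1\eta\le k^{-1}\le C_2.\label{B3}
\end{align}
\end{defi}

The intervals $(0,C_1\eta]$ and $[C_1\eta,C_2]$ are the dissipation range and the inertial range. By (\ref{B2}), the flatness $S_4/S_2^2$ is of order $(\ell+\eta)^{-1}$.

\section{State of the art}\label{art}

For $d=1$ under (\ref{conv}), Biryuk \cite{Bir} found the order of the time-averaged $H^m$ norms. Boritchev \cite{Bor14} proved (\ref{B1})--(\ref{B3}) for the mean over an interval $[T_1,T_2]$, except for the upper bound in (\ref{B1}) when $m\ge2$ and $p=1$. There is a parallel theory with random forcing, for the one-dimensional equation \cite{BK} and for the potential vector equation \cite{Bor16}. It also relies on convexity and on averaging. For the K\'arm\'an--Howarth--Monin identity and the $4/5$-law for the Burgers equation, see \cite{GJO,GK,Dri}.

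For general $f$ and $d$, Albritton and De Nitti \cite{AD} proved the upper bound $|u|_{1,2}^2\lesssim\nu^{-1}$, and showed by a one-dimensional example that it is attained. Condition (\ref{N}) comes from the following result, which we use.

\begin{theo}[Dafermos \cite{Daf13}; Panov {\cite[Theorem 1.4]{Pan}}]\label{decay}
Under (\ref{N}), every bounded entropy solution on $\T^d$ with zero mean satisfies $|u^0(t)|_1\to0$ as $t\to\infty$.
\end{theo}

We also use the $L_1$-contraction property of entropy solutions \cite{Daf} and Kuznetsov's estimate \cite{Kuz}:
\begin{equation}\label{kuz}
|u(t)-u^0(t)|_1\le C(d)\,|u_0|_{1,1}\sqrt{\nu t}.
\end{equation}

The shape of a cliff is known when the inviscid solution is piecewise regular. Goodman and Xin \cite{GX} constructed expansions near isolated shocks. Wang, Yang and Zhang \cite{WYZ} follow a nondegenerate Burgers shock for a short time after its birth. The closest result to our Lemma~\ref{profile} is due to Bressan, Caravenna and Shen \cite{BCS}. They prove convergence to a travelling wave near a shock point, assuming that $u^0$ is piecewise Lipschitz around it. We need no such assumption, and we also control the solution away from the cliffs. For the classical Burgers equation, the spectrum (\ref{saff}) below goes back to Saffman's calculation with $\tanh$ profiles \cite{Saf}.

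To our knowledge, the three theorems of the next section are new.

\section{Main results}\label{main}

\begin{theo}[General fluxes]\label{A}
Let $d\ge1$ and assume (\ref{N}). There are $0<T_1<T_2$ and $\nu_0>0$, depending only on $d,f,D$, such that for $\nu\le\nu_0$ the solution $u$ obeys the Burgulence laws with scale $\nu$, where $\{\cdot\}$ is the mean over $[T_1,T_2]$.

If (\ref{N}) fails, there is $u_0\not\equiv0$ for which every Sobolev norm of $u(t)$ is bounded uniformly in $t$ and $\nu$.
\end{theo}

The proof also gives a $4/5$-law for every flux (Lemma~\ref{khm}). The time $T_2$ is obtained by compactness and is not explicit. The lower bound in (\ref{B2}) for $p<1$ is drawn from the part of $[T_1,T_2]$ which precedes the shocks. Neither reservation applies to the next theorem.

For $d=1$ and convex $f$, let $T_*=1/\max_x\big(-(f'(u_0))_x\big)$ be the time of shock formation, and put
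$$
\theta(T)=\sup_{y_1<y_2}\Big(f'(u_0(y_1))-f'(u_0(y_2))-\frac{y_2-y_1}{T}\Big).
$$
This function is nondecreasing, and it is positive exactly for $T>T_*$.

\begin{theo}[Fixed times]\label{B}
Let $d=1$, let $f$ be convex and let $T>T_*$. Let $\{\cdot\}$ be the evaluation at time $t$. Constants may also depend on $T$ and on a positive lower bound for $\theta(T)$, but not on $t$.

(i) For $T'>T$ there is $\nu_0>0$ such that $u(t)$ obeys the Burgulence laws with scale $\nu$, for every $\nu\le\nu_0$ and every $t\in[T,T']$. Here the constants depend on $T'$ as well.

(ii) Under (\ref{conv}) there is $c_0>0$ such that $t\,u(t)$ obeys the Burgulence laws with scale $\nu t$, for every $t\in[T,c_0/\nu]$.
\end{theo}

For $u(t)$ itself, (ii) says that in the corresponding ranges
$$
|u(t)|_{m,p}\sim\frac{(\nu t)^{-\gamma(m,p)}}{t},\qquad
S_p(\ell)\sim\frac{\ell^p}{t^p(\ell+\nu t)^{\max(0,p-1)}},\qquad
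E(k)\sim\frac1{t^2k^2}.
$$
Under (\ref{conv}), a maximum $y_1$ and the next minimum $y_2$ of $u_0$ give $\theta(T)\ge\sigma/D-1/T$. So for $T=3D/(2\sigma)$ all constants depend on $f$ and $D$ only.

The time range cannot be enlarged, apart from the constants. For $t<T_*$ the function $u^0(t)$ is Lipschitz, which by (\ref{kuz}) excludes (\ref{B2}) for $p=2$. For $\nu t\gg1$, (\ref{B1}) fails because $|u(t)|_2\le e^{-2\pi^2\nu t}|u(t/2)|_2\lesssim t^{-1}e^{-2\pi^2\nu t}$.

Now assume (\ref{conv}) and fix $u_0$ and $t$. Let $x_j$ be the jump points of $u^0(t)$ on the circle; there may be countably many. Put $a_j=u^0(t,x_j-)$, $b_j=u^0(t,x_j+)$ and $h_j=a_j-b_j>0$, so that $\sum h_j\le D$. Let $q_j$ be the affine function which agrees with $f$ at $a_j$ and $b_j$. The profile $U_j$ is defined by
\begin{equation}\label{ode}
U_j'=f(U_j)-q_j(U_j),\qquad U_j(0)=(a_j+b_j)/2 .
\end{equation}
It decreases on $\R$ from $a_j$ to $b_j$.

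\begin{theo}[Exact asymptotics]\label{C}
Let $d=1$, assume (\ref{conv}) and fix $u_0$. For every $t>T_*$ outside a countable set, $u^0(t)$ has at least one jump, and the following holds at time $t$.

(a) For $m\ge1$ and $1<p<\infty$,
$$
\lim_{\nu\to0}\nu^{mp-1}|u|_{m,p}^p=\sum_j\int_\R|U_j^{(m)}|^p .
$$

(b) For $p>1$, as $\nu\to0$ and $\ell\to0$ with no relation between them,
$$
S_p(\ell)=(1+o(1))\ \nu\sum_j\int_\R|U_j(y+\ell/\nu)-U_j(y)|^p\,dy .
$$

(c) As $N\to\infty$ and $\nu N\to0$, uniformly in the integer $k\ge1$,
$$
\frac1N\sum_{n=k}^{k+N-1}(2\pi n)^2|\hat u(n)|^2=\sum_j\big|\widehat{U_j'}(\nu k)\big|^2+o(1).
$$
\end{theo}

We claim no rate of convergence and no uniformity in $u_0$ or $t$. When $\ell/\nu\to\infty$, (b) and dominated convergence give $S_p(\ell)/\ell\to\sum h_j^p$. Since $|\widehat{U_j'}(0)|=h_j$, (c) provides a \emph{fixed} $N$ and $c>0$ such that, for small $\nu$,
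$$
\sum_{n=k}^{k+N-1}|\hat u(n)|^2\sim k^{-2},\qquad N\le k\le c/\nu ,
$$
with constants depending on $u_0$ and $t$. Thus blocks of bounded length replace the layers $[k/M,Mk]$. Single modes cannot do so, since the odd modes vanish if $u_0$ has period $1/2$. For $f(u)=u^2/2$ we have $U_j'(y)=-(h_j^2/8)\cosh^{-2}(h_jy/4)$, and the sum in (c) equals
\begin{equation}\label{saff}
\sum_j\Big(\frac{4\pi^2\nu k}{\sinh(4\pi^2\nu k/h_j)}\Big)^2 .
\end{equation}

\section{Estimates for Sobolev norms}\label{sob}

The upper bounds need no assumption on the flux. As in the $H^1$ estimate of \cite{AD}, we combine the monotone quantities with smoothing over a time $\nu$.

\begin{lemm}\label{upper}
Let $|u_0|_\infty+|u_0|_{1,1}\le A$. For $t\ge\nu$, $m\ge0$ and $1\le p\le\infty$,
$$
|u(t)|_{m,p}\le C\nu^{-\gamma(m,p)},
$$
where $C$ depends only on $d,m,A$ and on bounds for $f',\dots,f^{(m)}$ on $[-A,A]$.
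\end{lemm}

\textbf{Proof.} The case $m=0$ is the maximum principle. Each $z=\partial_iu$ solves $z_t+\operatorname{div}(f'(u)z)=\nu\Delta z$, so $|z(t)|_1$ does not increase.

The function $W(s,y)=u(\nu s,\nu y)$ solves (\ref{eq}) with viscosity $1$ on the torus of side $1/\nu$. Let $\|\cdot\|$ be either the supremum norm or the norm $\nu^{d-1}\int|\cdot|\,dy$ on this torus. In both, $\|\nabla e^{\tau\Delta}g\|\le C(d)\tau^{-1/2}\|g\|$. We claim that in both norms
\begin{equation}\label{claim}
\|\nabla^mW(s)\|\le C,\qquad s\ge s_m:=1-2^{-m},\quad m\ge1 .
\end{equation}
We argue by induction. For the supremum norm it starts from $|W|\le A$. For the integral norm it starts from the case $m=1$, proved above.

By the chain rule and the supremum bounds of order less than $m$, we have $|\nabla^mf(W)|\le C\sum_{j=1}^m|\nabla^jW|$ for $s\ge s_{m-1}$. Write Duhamel's formula from a time $a\ge s_{m-1}$, and put one derivative on the heat kernel. For $0<\tau\le1$ this gives
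$$
\|\nabla^mW(a+\tau)\|\le C\tau^{-1/2}+C\int_0^\tau(\tau-r)^{-1/2}\big(1+\|\nabla^mW(a+r)\|\big)\,dr .
$$
By the singular Gronwall lemma, the left-hand side is at most $C\tau^{-1/2}$. The choice $\tau=2^{-m}$ proves (\ref{claim}).

In the original variables, $|u|_{m,\infty}\le C\nu^{-m}$ and $|u|_{m,1}\le C\nu^{1-m}$. H\"older's inequality gives the other values of $p$. $\square$

\medskip
Several lemmas below do not use the equation. They concern a smooth zero-mean function $v(t,x)$ such that, at all times involved in $\{\cdot\}$,
\begin{equation}\label{U}
|v(t)|_{m,p}\lesssim\nu^{-\gamma(m,p)},\qquad m\ge0,\ 1\le p\le\infty .
\end{equation}
By Parseval's identity,
\begin{equation}\label{pars}
s_2(\ell)=\sum_n\omega(\ell|n|)\,|\hat v(n)|^2,\qquad \omega(r)=4\langle\sin^2(\pi re_1)\rangle_e .
\end{equation}
Here $\omega(r)\lesssim\min(r^2,1)$ for all $r$, and $\omega(r)\gtrsim r^2$ for $r\le1/2$.

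\begin{lemm}\label{four}
Assume (\ref{U}). For all $\ell,k>0$ and $p\ge1$,
$$
s_p(\ell)\lesssim\ell,\qquad \sum_{|n|\le k}|n|^2|\hat v(n)|^2\lesssim k,\qquad \sum_{|n|>k}|\hat v(n)|^2\lesssim k^{-1}.
$$
\end{lemm}

\textbf{Proof.} We have $s_p(\ell)\le(2|v|_\infty)^{p-1}\ell\,|v|_{1,1}$. The second bound follows from (\ref{pars}) with $\ell=1/(2k)$. The third follows from the second by summing over dyadic shells. $\square$

\medskip
We turn to lower bounds. Set $T_1=1/(4\Lambda D)$. As in \cite{Bir,Bor14}, the first one comes from the energy balance.

\begin{lemm}\label{diss}
Assume (\ref{N}). There are $T_2\ge2T_1$ and $\nu_0\in(0,T_1]$ such that, for $\nu\le\nu_0$,
\begin{equation}\label{early}
|u(t)|_{1,\infty}\le2D,\qquad |u(t)|_2^2\ge D^{-2}/2,\qquad 0\le t\le2T_1,
\end{equation}
and the mean dissipation rate over $[T_1,T_2]$ satisfies $\mathcal E:=\nu\{|u|_{1,2}^2\}\gtrsim1$.
\end{lemm}

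\textbf{Proof.} Differentiating (\ref{eq}) gives $L|\nabla u|^2\le2\Lambda|\nabla u|^3$. By the maximum principle, $|u(t)|_{1,\infty}\le D/(1-\Lambda Dt)\le 2D$ for $t\le2T_1$. The identity
\begin{equation}\label{energy}
\frac d{dt}|u|_2^2=-2\nu|u|_{1,2}^2
\end{equation}
and the bound $|u_0|_2\ge D^{-1}$ now give (\ref{early}) for small $\nu$.

The zero-mean functions bounded by $D$ with Lipschitz constant at most $D$ form a compact subset of $L_1$. Apply Theorem~\ref{decay} to a finite $D^{-3}/16$-net of this set. By $L_1$-contraction, there is $T_2\ge2T_1$ such that $|u^0(T_2)|_1\le D^{-3}/8$ for all data in the set. By (\ref{kuz}), for small $\nu$ we get $|u(T_2)|_2^2\le D|u(T_2)|_1\le D^{-2}/4$. Integrating (\ref{energy}) over $[T_1,T_2]$ yields $\mathcal E\ge D^{-2}/(8T_2)$. $\square$

\begin{lemm}\label{lower}
Assume (\ref{U}) and $\{|v|_{1,2}^2\}\ge c/\nu$. Then (\ref{B1}) holds with $\eta=\nu$ for all $m\ge1$.
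\end{lemm}

\textbf{Proof.} Let $G$ be the set of times at which $|v|_{1,2}^2\ge c/(2\nu)$. By (\ref{U}), $\{\mathbf 1_G\}\gtrsim1$. So it suffices to prove the lower bounds for $t\in G$.

By Lemma~\ref{four}, for a small constant $\lambda$ the modes $|n|\le\lambda/\nu$ contribute at most $c/(4\nu)$ to $|v|_{1,2}^2$. The other modes then give
$$
|v|_{m,2}^2\gtrsim(\lambda/\nu)^{2m-2}\nu^{-1},
$$
which is the case $p=2$. For $p\ne2$, take $q=1$ if $p>2$ and $q=\infty$ if $p<2$. Write $1/2=\vartheta/p+(1-\vartheta)/q$ with $0<\vartheta<1$. Then $|v|_{m,2}\le|v|_{m,p}^\vartheta|v|_{m,q}^{1-\vartheta}$. We bound the last factor by (\ref{U}) and use that $\gamma(m,p)=m-1/p$ is affine in $1/p$. $\square$

\section{Estimates for small-scale quantities}\label{small}

Sobolev norms alone do not determine the increments in the inertial range, since two cliffs of opposite signs could lie at a distance $\sim\nu$ from each other. The next lemma, a form of the K\'arm\'an--Howarth--Monin relation, shows that such cancellations cannot prevail. Put
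$$
Q(a,b)=(b-a)\big(f(a)+f(b)\big)-2\int_a^bf\ \in\R^d .
$$
The error bound for the trapezoidal rule gives $|Q(a,b)|\le\Lambda|b-a|^3/6$.

\begin{lemm}\label{khm}
In the setting of Lemma~\ref{diss}, for $\ell>0$,
\begin{equation}\label{45}
\Big\{\Big\langle\int e\cdot Q\big(u(x),u(x+\ell e)\big)\,dx\Big\rangle_e\Big\}=-\frac2d\,\mathcal E\ell+O(\nu+\ell^2).
\end{equation}
Consequently there are $C_1,C_2$ such that, after decreasing $\nu_0$,
\begin{equation}\label{I}
2C_1\nu\le C_2,\qquad S_2(\ell)\gtrsim\ell\quad\text{for }C_1\nu\le\ell\le C_2 .
\end{equation}
\end{lemm}

\textbf{Proof.} Write $u^h=u(\cdot+h)$, $P(t,h)=\int(u^h-u)^2$ and $J(t,h)=\int Q(u,u^h)$. The function $Q(a,b)-bf(a)+af(b)$ has the form $H(b)-H(a)$. Therefore $J=\int(u^hf(u)-uf(u^h))$.

The nonlinear terms contribute to $\frac12P_t$ the quantity
$$
\int\big(u\operatorname{div}f(u^h)+u^h\operatorname{div}f(u)\big)=-\operatorname{div}_hJ .
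$$
The viscous terms contribute $-\nu|u^h-u|_{1,2}^2=-2\nu|u|_{1,2}^2+\nu\Delta_hP$. Hence
$$
\operatorname{div}_hJ=-2\nu|u|_{1,2}^2+\nu\Delta_hP-\tfrac12P_t .
$$
We have $|\nabla_hP|=2|\int u\nabla u^h|\le2|u|_\infty|u|_{1,1}\lesssim1$. Thus $P\lesssim|h|$, and so $|\{P_t\}|\lesssim|h|$. Average the identity in time, integrate it over the ball $|h|\le\ell$, and divide by the area of its boundary. The divergence theorem gives (\ref{45}).

Since $\mathcal E\gtrsim1$, we obtain $S_3(\ell)\gtrsim\ell$ on $[C_1\nu,C_2]$ for large $C_1$ and small $C_2$. Finally, $S_3\le2DS_2$. $\square$

\medskip
For the Burgers flux $Q(a,b)=(b-a)^3/6$, and (\ref{45}) gives the familiar value $-12\mathcal E\ell$ of the signed third moment.

\begin{lemm}\label{struct}
Let $v$ satisfy (\ref{U}) and (\ref{I}). Then, with $\eta=\nu$, it satisfies (\ref{B1}) for $m=0$, (\ref{B2}) for $p\ge1$, the upper bound in (\ref{B2}) for $p<1$, and (\ref{B3}).
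\end{lemm}

\textbf{Proof.} We have $1\lesssim S_2(C_2)\lesssim\{|v|_1\}$ and $|v|_1\le|v|_p\lesssim1$. This gives (\ref{B1}) for $m=0$.

Let $p\ge1$. Then $S_p\lesssim\ell$ by Lemma~\ref{four}, and $S_p\le\ell^p\{|v|_{1,p}^p\}\lesssim\ell^p\nu^{1-p}$. For $p<1$ we have $S_p\le S_1^p\lesssim\ell^p$. These are the upper bounds in (\ref{B2}).

In the inertial range, $S_p\gtrsim\ell$ follows from (\ref{I}), because
$$
S_2\lesssim S_p\quad(1\le p\le2),\qquad S_2^{p-1}\le S_1^{p-2}S_p\quad(p>2).
$$
For $\ell<C_1\nu$ put $N=\lceil C_1\nu/\ell\rceil$, so that $C_1\nu\le N\ell\le2C_1\nu$. The triangle inequality in $L_p$ gives
$$
S_p(\ell)\ge N^{-p}S_p(N\ell)\gtrsim\ell^p\nu^{1-p}.
$$

For the spectrum we follow \cite{Bor14}. By (\ref{pars}) and Lemma~\ref{four}, with $C$ independent of $M$,
\begin{align*}
S_2(k^{-1})&\le Ck^{-2}\Big\{\sum_{|n|<k/M}|n|^2|\hat v(n)|^2\Big\}+4kE(k)+4\Big\{\sum_{|n|>Mk}|\hat v(n)|^2\Big\}\\
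&\le\frac C{Mk}+4kE(k).
\end{align*}
For large $M$, (\ref{I}) yields $E(k)\gtrsim k^{-2}$. The upper bound follows from Lemma~\ref{four}. $\square$

\medskip
\textbf{Proof of Theorem~\ref{A}.} Assume (\ref{N}). The lemmas above give everything except the lower bound in (\ref{B2}) for $p<1$. For $t\in[T_1,2T_1]$, (\ref{pars}), (\ref{early}) and Lemma~\ref{four} give
$$
s_2(\ell)\gtrsim\ell^2\sum_{0<|n|\le1/(2\ell)}|\hat u(n)|^2\ge\ell^2\big(D^{-2}/2-C\ell\big).
$$
After decreasing $C_2$ and $\nu_0$, this is $\gtrsim\ell^2$ for $\ell\le C_2$. At these times the increments are at most $2D\ell$. Hence $s_p\ge(2D\ell)^{p-2}s_2\gtrsim\ell^p$, and $S_p\gtrsim\ell^p$.

If (\ref{N}) fails, then $n\cdot f'\equiv c$ on some interval $[-a,a]$, with $n\in\Z^d\setminus\{0\}$. In this case $a\,e^{-4\pi^2|n|^2\nu t}\sin2\pi(n\cdot x-ct)$ solves (\ref{eq}), and its Sobolev norms are bounded. $\square$

\section{Estimates without time-averaging}\label{fixed}

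From now on $d=1$ and $f$ is convex. Functions on the circle are also viewed as periodic functions on $\R$. Put
$$
\beta(t)=\max_xu_x(t,x)\ge0,\qquad \kappa(t)=\nu\max_x\big(-u_x(t,x)\big)\ge0 .
$$
Since $Lu_x=-f''(u)u_x^2$, the maximum principle gives Oleinik's bounds
\begin{equation}\label{ole}
\beta(t)\le D,\qquad\text{and}\quad\beta(t)\le(\sigma t)^{-1}\ \text{ under (\ref{conv})}.
\end{equation}
Our aim is a lower bound for $\kappa(t)$.

Fix $(t,x)$ and a standard Brownian motion $B$. The backward random characteristic is the solution of
\begin{equation}\label{sde}
X_s=x-\int_s^tf'(V_r)\,dr+\sqrt{2\nu}\,B_{t-s},\qquad V_s=u(s,X_s),\quad 0\le s\le t .
\end{equation}
This is an ordinary It\^o equation in the variable $t-s$. For a smooth function $g$, periodic in $x$, It\^o's formula gives
\begin{equation}\label{ito}
g(t,x)=\E\,g(s,X_s)+\E\int_s^t(Lg)(r,X_r)\,dr .
\end{equation}
Now $Lu=0$, and $Lf(u)=-\nu f''(u)u_x^2=\nu Lu_x$. Applying (\ref{ito}) to $u$ and to $f(u)-\nu u_x$, we get
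\begin{equation}\label{gap}
\E V_s=u(t,x),\qquad \E f(V_s)-f(u(t,x))=-\nu u_x(t,x)+\nu\,\E\,u_x(s,X_s).
\end{equation}
The martingale property of $V$ is well known \cite{CI,ED}. The equation for $f(u)-\nu u_x$ is used, without probability, in \cite{BB,BCS}. We combine the two.

\begin{lemm}\label{key}
For all $t>0$,
$$
\theta(t)\lesssim(1+t)\sqrt{\kappa(t)}+\sqrt\nu\,\Big(1+\sqrt t+\int_0^t\sqrt{\beta(s)}\,ds\Big).
$$
\end{lemm}

\textbf{Proof.} Call the right-hand side $\rho$. For $a,b\in[-D,D]$, the bounds $0\le f''\le\Lambda$ give
$$
f(b)-f(a)-f'(a)(b-a)\ge\frac1\Lambda\int_a^b\big(f'(r)-f'(a)\big)f''(r)\,dr=\frac{(f'(b)-f'(a))^2}{2\Lambda}.
$$
Take $a=u(t,x)$ and $b=V_s$. By (\ref{gap}),
\begin{equation}\label{var}
\E\,\big|f'(V_s)-f'(u(t,x))\big|^2\le2\Lambda\big(\kappa(t)+\nu\beta(s)\big).
\end{equation}
Let $Y(x)=x-tf'(u(t,x))$. By (\ref{sde}) and (\ref{var}), $\E|X_0-Y(x)|\lesssim\rho$. The function $f'\circ u_0$ is $\Lambda D$-Lipschitz and $V_0=u_0(X_0)$. Using (\ref{var}) again with $s=0$, we get
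\begin{equation}\label{char}
\big|f'(u_0(Y(x)))-f'(u(t,x))\big|\le C\rho\qquad\text{for all }x\in\R .
\end{equation}

Take any $y_1<y_2$. The function $Y$ is continuous and $Y(x)-x$ is bounded. So there is $x_1$ with $Y(x_1)=y_1$, and then $x_2>x_1$ with $Y(x_2)=y_2$. By (\ref{char}),
\begin{align*}
0<\frac{x_2-x_1}t&=\frac{y_2-y_1}t+f'(u(t,x_2))-f'(u(t,x_1))\\
&\le\frac{y_2-y_1}t+f'(u_0(y_2))-f'(u_0(y_1))+2C\rho .
\end{align*}
Hence $\theta(t)\le2C\rho$. $\square$

\medskip
One cliff is enough to produce all the laws. The next proof is the cliff-and-ramp argument of \cite{AFLV,Bor14}.

\begin{lemm}\label{cliff}
Let $v(x)$ satisfy (\ref{U}), $v_x\le K$ and $\min v_x\le-c/\nu$. If $\nu$ is small enough, $v$ obeys the Burgulence laws with scale $\nu$. The threshold for $\nu$ and all constants depend only on $c$, $K$ and the constants in (\ref{U}).
\end{lemm}

\textbf{Proof.} Since $|v|_{2,\infty}\lesssim\nu^{-2}$, we have $v_x\le-c/(2\nu)$ on an interval $I$ of length $c_1\nu$. Thus $|v|_{1,2}^2\gtrsim\nu^{-1}$, and Lemma~\ref{lower} applies.

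Put $C_1=2c_1$, $C_2=\min(1/2,cc_1/(4K))$ and $\delta v(x)=v(x+\ell)-v(x)$. If $C_1\nu\le\ell\le C_2$, the points $x$ with $I\subset[x,x+\ell]$ have measure at least $\ell/2$. At these points $\delta v\le-cc_1/2+K\ell\le-cc_1/4$. This proves (\ref{I}), so Lemma~\ref{struct} applies.

Finally let $p<1$ and $\ell\le C_2$. The positive part of $\delta v$ is at most $K\ell$, and its integral is $S_1/2\gtrsim\ell$. Hence $S_p\ge(K\ell)^{p-1}S_1/2\gtrsim\ell^p$. $\square$

\medskip
\textbf{Proof of Theorem~\ref{B}.} (i) On $[T,T']$, Lemma~\ref{key} and (\ref{ole}) give $\theta(T)\lesssim\sqrt{\kappa(t)}+\sqrt\nu$. So $\kappa(t)\gtrsim1$ for small $\nu$. We conclude by Lemmas~\ref{upper} and~\ref{cliff}.

(ii) Now $\int_0^t\sqrt\beta\le2\sqrt{t/\sigma}$. For $t\ge T$, Lemma~\ref{key} gives $\theta(T)\lesssim t\sqrt{\kappa(t)}+\sqrt{\nu t}$. For a small $c_0\le1/2$ it follows that
\begin{equation}\label{kap}
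t^2\kappa(t)\gtrsim1,\qquad T\le t\le c_0/\nu .
\end{equation}
Fix such a $t$. The function $\tilde u(\tau,x)=t\,u(t\tau,x+f'(0)t\tau)$ solves (\ref{eq}) with viscosity $\tilde\nu=\nu t$ and flux
$$
\tilde f(w)=t^2\big(f(w/t)-f(0)-f'(0)w/t\big).
$$
For $\tau\ge1/2$ we have $\tilde u_x\le2/\sigma$ by (\ref{ole}). As $\tilde u$ and $\tilde u_x$ have zero mean, $|\tilde u|_\infty+|\tilde u|_{1,1}\le6/\sigma$. Each derivative of $\tilde f$ is bounded on $[-6/\sigma,6/\sigma]$, uniformly in $t\ge T$. Lemma~\ref{upper}, started at $\tau=1/2$, shows that $\tilde u(1)$ satisfies (\ref{U}) with $\tilde\nu$ in place of $\nu$. Moreover $\tilde\nu\max(-\tilde u_x(1))=t^2\kappa(t)\gtrsim1$ by (\ref{kap}). After decreasing $c_0$, Lemma~\ref{cliff} applies to $\tilde u(1)$, which is a translate of $t\,u(t)$. $\square$

\section{Small-scale quantities in the inviscid limit}\label{inv}

By (\ref{kuz}), the laws (\ref{B2}) and (\ref{B3}) in Theorems~\ref{A} and~\ref{B} pass to $u^0$, with $\eta=0$. We now prove the finer Theorem~\ref{C}. Assume (\ref{conv}) and fix $u_0$.

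Let $\psi_0$ be a primitive of $u_0$, and let $\psi$ solve $\psi_t+f(\psi_x)=\nu\psi_{xx}$ with $\psi(0)=\psi_0$. Then $\psi_x=u$. With $f^*$ the Legendre transform of $f$, let $\M(t,x)$ be the set of minimisers of
$$
\Phi_{t,x}(y)=\psi_0(y)+tf^*\Big(\frac{x-y}t\Big),\qquad y\in\R .
$$
We use the following classical facts about the Hopf--Lax formula; see \cite[Chapters 3 and 10]{Eva} and \cite[Chapter XI]{Daf}.
\begin{itemize}
\item[(H1)] As $\nu\to0$, $\psi(t,x)\to\min\Phi_{t,x}$ uniformly in $x$.
\item[(H2)] If $y\in\M(t,x)$, then $x=y+tf'(u_0(y))$, and $\M(s,y+sf'(u_0(y)))=\{y\}$ for $0<s<t$.
\item[(H3)] If $x<x'$, then $\max\M(t,x)\le\min\M(t,x')$.
\item[(H4)] $u^0(t,x-)=u_0(\min\M(t,x))$ and $u^0(t,x+)=u_0(\max\M(t,x))$.
\end{itemize}
Call $t>0$ \emph{regular} if every set $\M(t,x)$ has at most two points.

\begin{lemm}
All but countably many times are regular.
\end{lemm}

\textbf{Proof.} To a time $t$ which is not regular, attach a point $x$, minimisers $y_1<y_2<y_3$ in $\M(t,x)$, and rationals with $y_1<r_1<y_2<r_2<y_3$. Suppose that a time $t'>t$, with middle minimiser $y_2'$, receives the same rationals. Then $y_1<y_2'<y_3$. By (H2), $\M(t,z)=\{y_2'\}$ for some $z$. By (H3), $z=x$, a contradiction. So the pair $(r_1,r_2)$ determines $t$. $\square$

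\medskip
Fix a regular time $t>T_*$. Constants may now depend on $u_0$ and $t$.

\begin{lemm}\label{profile}
For each $j$ there are points $x_j^\nu\to x_j$ such that $u(t,x_j^\nu+\nu y)\to U_j(y)$ as $\nu\to0$, locally uniformly in $y$ together with all derivatives.
\end{lemm}

\textbf{Proof.} Take any points $x^\nu\to x_j$, and consider (\ref{sde}) with $x=x^\nu$. We have $L\psi=uf'(u)-f(u)=f^*(f'(u))$. The random variable $Z=x^\nu-\int_0^tf'(V_s)\,ds$ is uniformly bounded, and $X_0-Z=\sqrt{2\nu}B_t$. By (\ref{ito}) and Jensen's inequality,
$$
\psi(t,x^\nu)=\E\Big(\psi_0(X_0)+\int_0^tf^*(f'(V_s))\,ds\Big)\ge\E\,\Phi_{t,x_j}(Z)-o(1).
$$
(The equality is the usual stochastic control formula \cite{FS}.) By (H1), the left-hand side tends to $\min\Phi_{t,x_j}$. Hence the distance from $Z$ to $\M(t,x_j)$ tends to $0$ in probability, and the same holds for $X_0$.

Since $t$ is regular, (H4) shows that the distance from $V_0=u_0(X_0)$ to $\{a_j,b_j\}$ tends to $0$ in probability. On this set $f=q_j$, and $q_j$ is affine. Therefore $\E f(V_0)=q_j(\E V_0)+o(1)$, and (\ref{gap}) with $s=0$ becomes
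\begin{equation}\label{almost}
\nu u_x=f(u)-q_j(u)+o(1)\qquad\text{at }(t,x^\nu).
\end{equation}

By (\ref{kuz}) and the intermediate value theorem, there are $x_j^\nu\to x_j$ with $u(t,x_j^\nu)=(a_j+b_j)/2$. The points $x^\nu$ were arbitrary, so (\ref{almost}) holds uniformly for $|x-x_j^\nu|\le R\nu$, for each $R$. Comparing with (\ref{ode}) by Gronwall's lemma gives locally uniform convergence. The derivatives converge too, because all of them are bounded by Lemma~\ref{upper}. $\square$

\medskip
Next we show that nothing else contributes. Given $\epsilon\in(0,1)$, choose a finite set $\mathcal J$ of indices and $R>0$ such that
\begin{equation}\label{trunc}
\sum_j\int_\R|U_j'-g_j|\le\epsilon,\qquad
g_j:=\begin{cases}U_j'\mathbf 1_{[-R,R]},&j\in\mathcal J,\\0,&j\notin\mathcal J.\end{cases}
\end{equation}
Let $\Omega$ be the complement in the circle of the intervals $|x-x_j^\nu|\le R\nu$, $j\in\mathcal J$. We write $u$ for $u(t)$. The constants $C$ below do not depend on $\epsilon,\mathcal J,R$.

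\begin{lemm}\label{rest}
There is $\delta>0$ such that, for all small $\nu$,
$$
\int_{I\cap\Omega}|u_x|\le2\epsilon\qquad\text{for every interval $I$ of length at most }\delta,
$$
and $\sup_\Omega|\partial_x^mu|\le C(m)\,\epsilon^{1/(m+1)}\nu^{-m}$ for $m\ge1$.
\end{lemm}

\textbf{Proof.} The measures $(D-u_x)\mathbf 1_\Omega\,dx$ are nonnegative by (\ref{ole}), and have bounded mass. By (\ref{kuz}) and Lemma~\ref{profile}, they converge weakly to
$$
D\,dx-u^0_x-\sum_{j\in\mathcal J}\Big(\int|g_j|\Big)\delta_{x_j}.
$$
By (\ref{trunc}), every atom of this measure has mass at most $\epsilon$. If the first assertion failed, it would fail along a sequence $\nu\to0$ on intervals shrinking to a point. Since $|u_x|\le(D-u_x)+D$, the limit measure would have an atom of mass at least $2\epsilon$ there, a contradiction.

For small $\nu$, each $x\in\Omega$ is an endpoint of an interval of length $\nu$ contained in $\Omega$. The oscillation of $u$ on this interval is at most $2\epsilon$. Take the $m$-th finite difference of $u$ from $x$ into this interval, with step $\tau\nu/m$, where $0<\tau\le1$. Together with $|u|_{m+1,\infty}\lesssim\nu^{-m-1}$, it gives
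$$
\nu^m|\partial_x^mu(x)|\le C(m)(\epsilon\tau^{-m}+\tau).
$$
Choose $\tau=\epsilon^{1/(m+1)}$. $\square$

\medskip
\textbf{Proof of Theorem~\ref{C}.} (a) By Lemma~\ref{rest} and the $W^{m,1}$ bound of Lemma~\ref{upper},
$$
\nu^{mp-1}\int_\Omega|\partial_x^mu|^p\le C\epsilon^{(p-1)/(m+1)} .
$$
By Lemma~\ref{profile}, the same expression over the complement of $\Omega$ tends to $\sum_{j\in\mathcal J}\int_{-R}^R|U_j^{(m)}|^p$. Let $\epsilon\to0$, with $R\to\infty$ and $\mathcal J$ exhausting the jumps. This proves (a). The limit is positive by Theorem~\ref{B}, so there is at least one jump.

For (b) and (c), write
$$
u_x=\sum_{j\in\mathcal J}\phi_j+r,\qquad \phi_j(x)=\nu^{-1}g_j\big((x-x_j^\nu)/\nu\big),
$$
where the $\phi_j$ are extended periodically. By Lemmas~\ref{profile} and~\ref{rest}, for small $\nu$,
\begin{equation}\label{r}
|r|_1\le C,\qquad |r|_\infty\le C\sqrt\epsilon/\nu,\qquad \int_I|r|\le3\epsilon\quad\text{if }|I|\le\delta .
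\end{equation}

(b) Put $A_\ell\phi(x)=\int_x^{x+\ell}\phi$ and $w=\ell^p(\ell+\nu)^{1-p}$. Then $S_p(\ell)=|A_\ell u_x|_p^p$, and $S_p(\ell)\sim w$ by Theorem~\ref{B}. On the circle and on the line,
$$
|A_\ell\phi|_p^p\le\ell\,|\phi|_1\,|A_\ell\phi|_\infty^{p-1}.
$$
For $\ell\le\delta$, (\ref{r}) gives $|A_\ell r|_\infty\le C\sqrt\epsilon\min(1,\ell/\nu)$. Hence $|A_\ell r|_p^p\le C\epsilon^{(p-1)/2}w$. The functions $U_j'$ are uniformly bounded, so (\ref{trunc}) gives in the same way
$$
\nu\sum_j\int_\R|A_{\ell/\nu}(U_j'-g_j)|^p\le C\epsilon w .
$$
For small $\ell$ and $\nu$ the functions $A_\ell\phi_j$, $j\in\mathcal J$, have disjoint supports. Therefore
$$
\Big|\sum_{j\in\mathcal J}A_\ell\phi_j\Big|_p^p=\nu\sum_j\int_\R|A_{\ell/\nu}g_j|^p .
$$
Two applications of Minkowski's inequality now yield
$$
\Big|S_p(\ell)^{1/p}-\Big(\nu\sum_j\int_\R|A_{\ell/\nu}U_j'|^p\Big)^{1/p}\Big|\le C\big(\epsilon^{(p-1)/(2p)}+\epsilon^{1/p}\big)w^{1/p}.
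$$
As $\epsilon$ is arbitrary, (b) follows.

(c) We have
$$
2\pi in\,\hat u(n)=\sum_{j\in\mathcal J}e^{-2\pi inx_j^\nu}\,\hat g_j(\nu n)+\hat r(n).
$$
The functions $\hat g_j$ are Lipschitz, so $\hat g_j(\nu n)=\hat g_j(\nu k)+O(\nu N)$ for $k\le n<k+N$. For $j\ne j'$, the mean of $e^{2\pi in(x_j^\nu-x_{j'}^\nu)}$ over these $n$ is $O(1/N)$. Both errors are uniform in $k$, for fixed $\mathcal J$ and $R$. Thus the mean square of the sum over $\mathcal J$ is $\sum_j|\hat g_j(\nu k)|^2+o(1)$. By (\ref{trunc}), this differs from $\sum_j|\widehat{U_j'}(\nu k)|^2$ by at most $C\epsilon+o(1)$.

For the remainder we use the Fej\'er kernel, as in Wiener's lemma on the atoms of a measure:
\begin{align*}
\frac1N\sum_{n=k}^{k+N-1}|\hat r(n)|^2&\le\frac2N\sum_{|n-k|\le2N}\Big(1-\frac{|n-k|}{2N}\Big)|\hat r(n)|^2\\
&\le\iint\min\Big(4,\frac1{4N^2\operatorname{dist}(x,y)^2}\Big)|r(x)|\,|r(y)|\,dx\,dy\\
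&\le C\epsilon+C(N\delta)^{-2}.
\end{align*}
In the last step we split the integral at $\operatorname{dist}(x,y)=\delta/2$ and used (\ref{r}). By the Cauchy--Schwarz inequality, the total error in (c) is at most $C\sqrt\epsilon+o(1)$, uniformly in $k$. Letting $\epsilon\to0$ completes the proof. $\square$

\end{document}
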